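\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\QLi}{QLi}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Depth reduction for multiple polylogarithms with repeated arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
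\maketitle

\begin{abstract}
Goncharov's depth conjecture predicts that the multiple polylogarithm $\Li_{k;1,\ldots,1}(a_1,\ldots,a_k)$ of weight $2k$ drops to depth $k-1$ when one of its arguments equals $1$. We prove this reduction in every weight when more than a third of the arguments are consecutive ones. We also prove it when slightly more than half of the arguments are ones and these form a bounded number of strings. Both results come from depth bounds for correlators with long constant blocks. The case of a single argument equal to $1$ is not settled here.
\end{abstract}

\section{Introduction}\label{sec:intro}

Multiple polylogarithms (MPL) of \emph{depth} $d$ and \emph{weight} $n_1+\cdots+n_d$ are the series
\begin{equation}
 \Li_{n_1,\ldots,n_d}(a_1,\ldots,a_d)=\sum_{0<m_1<\cdots<m_d}\frac{a_1^{m_1}\cdots a_d^{m_d}}{m_1^{n_1}\cdots m_d^{n_d}}.
\end{equation}
We study them modulo products, in the Lie coalgebra $\LL(F)=\bigoplus_n\LL_n(F)$ of formal MPL over a field $F$ of characteristic zero \cite{MR,CMRR}.\footnote{Identities in $\LL(F)$ pass to the Hodge realization for $F\subseteq\mathbb{C}$ and to the motivic realization for number fields \cite{CMRR}.} Its part of weight $n\geq2$ is spanned by Goncharov's \emph{correlators} $\Cor(x_0,\ldots,x_n)$ with $x_i\in F$ \cite{Gon19}. They are invariant under cyclic rotations and affine transformations of the entries, and they satisfy
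\begin{equation}\label{eq:trivial}
 \Cor(0,\ldots,0)=\Cor(1,0,\ldots,0)=0.
\end{equation}
Write $\{x\}^p$ for $p$ consecutive copies of $x$, which we call a \emph{block}. With $y_0=1$ and $y_i=a_1\cdots a_i$, the MPL with an additional index $n_0\geq0$ are
\begin{multline}\label{eq:Li-Cor}
 (-1)^d\Li_{n_0;n_1,\ldots,n_d}(a_1,\ldots,a_d)
 =\Cor\big(\{0\}^{n_0},y_0,\{0\}^{n_1-1},y_1,\ldots,\{0\}^{n_d-1},y_d\big)\\
 -\Cor\big(\{0\}^{n_0+1},y_0,\{0\}^{n_1-1},\ldots,y_{d-1},\{0\}^{n_d-1}\big).
\end{multline}
The series above corresponds to $n_0=0$. Let $\DD_d(F)\subseteq\LL_n(F)$ be the span of the MPL of depth at most $d$. By \eqref{eq:Li-Cor} and induction on $d$, it is also the span of the correlators with at most $d+1$ non-zero entries. Equivalently, it is spanned by the correlators in which some $n-d$ entries are equal.

The following bound was conjectured by Goncharov and holds without any assumption on the arguments.
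\begin{theorem}[Rudenko {\cite[Theorem~1.1]{Rud}}]\label{thm:rudenko}
Every element of $\LL_n(F)$, $n\geq2$, has depth at most $\floor{n/2}$.
\end{theorem}
Goncharov's depth conjecture \cite[Conjecture~7.6]{Gon01} says when the depth is smaller: an element should lie in $\DD_d$ exactly when its $d$-th iterated truncated cobracket vanishes. For its role in Zagier's conjecture on Dedekind zeta values, see \cite{GR,KRS}.

The first case beyond theorem~\ref{thm:rudenko} is the reduction from depth $k$ to depth $k-1$ in weight $2k$. For the function $\Li_{k;1,\ldots,1}(a_1,\ldots,a_k)$, the obstruction is the class of $\pm\Li_2(a_1)\otimes\cdots\otimes\Li_2(a_k)$. So modulo $\DD_{k-1}$ this function should obey the relations of the dilogarithm in each argument \cite{MR}. The simplest of them is $\Li_2(1)=0$.
\begin{conjecture}[Higher Nielsen formula \cite{Cha}]\label{conj:nielsen}
If one of $a_1,\ldots,a_k\in F^\times$ equals $1$, then $\Li_{k;1,\ldots,1}(a_1,\ldots,a_k)$ has depth at most $k-1$.
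\end{conjecture}
For $k=2$ this is classical, and the five-term relation is due to Gangl \cite{Gangl}; see also \cite{GR}. Charlton \cite{Cha} proved the case $k=3$. It was the first step in his proof of the anharmonic symmetries, which together with the work of Matveiakin and Rudenko \cite{MR} gives the depth conjecture in weight six and depth three. For general $k$, the closest result that we know is due to Charlton, Gangl and Radchenko \cite{CGR}: Nielsen polylogarithms of weight $n$ have depth at most $\floor{(n+1)/3}$. This covers the arguments $(1,\ldots,1,a)$, with one free variable.

We prove conjecture~\ref{conj:nielsen} in all weights for families in which a positive proportion of the arguments remains free.
\begin{theorem}\label{thm:main}
Let $k\geq2$ and $a_1,\ldots,a_k\in F^\times$. Then $\Li_{k;1,\ldots,1}(a_1,\ldots,a_k)$ has depth at most $k-1$ in each of the following cases:
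\begin{enumerate}
\item[(a)] More than $k/3$ consecutive arguments are equal to $1$.
\item[(b)] For some $m\geq2$, there are $m-1$ maximal strings of consecutive ones whose total length is at least $k/2+14m^34^m$.
\end{enumerate}
\end{theorem}
Thus in case (a) any number $r<2k/3$ of the arguments may be arbitrary. The full conjecture asks for $r=k-1$. We do not prove that, and remark~\ref{rem:limits} shows that our method cannot give it without further input.

Theorem~\ref{thm:main} follows from two statements about correlators of arbitrary weight. In neither of them do the entries have to be distinct.
\begin{theorem}[two blocks]\label{thm:two}
Let $p,q,r\geq1$ and $0\leq i\leq r$. For all $x,z,u_1,\ldots,u_r\in F$, the correlator
\begin{equation}\label{eq:two-block}
 \Cor\big(\{x\}^p,u_1,\ldots,u_i,\{z\}^q,u_{i+1},\ldots,u_r\big)
\end{equation}
of weight $n=p+q+r-1$ has depth at most
\begin{equation}\label{eq:two-bounds}
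 \min\left\{\floor{\frac{n+2r-1}{3}},\ \floor{\frac{4n+3r}{10}}\right\}.
\end{equation}
\end{theorem}
\begin{theorem}[several blocks]\label{thm:several}
Suppose that the entries of a correlator of weight $n$ can be divided into $m\geq1$ blocks and $r\geq1$ single entries. If
\begin{equation}\label{eq:several}
 \floor{n/2}\geq2r+28m^34^m,
\end{equation}
then its depth is at most $\floor{n/2}-1$.
\end{theorem}
For $r=1$, the first bound in \eqref{eq:two-bounds} is that of \cite{CGR}. It stays below $n/2$ for $r\leq n/4$, and the second bound extends this range to $r<n/3$. Already the three-variable function $\Li_{5;1,1,1,1,1}(1,1,a,b,c)$ requires the second bound (example~\ref{ex:weight10}).

In section~\ref{sec:cube} we collect the correlators with a given sequence of blocks into one homogeneous polynomial. Using Rudenko's quadrangular polylogarithms, we show that modulo lower depth it vanishes to high order at the vertices of the unit cube. It then remains to see that certain restrictions of this polynomial have too many zeros for their degree. We do so by B\'ezout's theorem in section~\ref{sec:two} and by a Wronskian argument in section~\ref{sec:several}.

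\section{Vanishing at the vertices of the cube}\label{sec:cube}

Fix a weight $n\geq2$. For each $a\in F\cup\{\infty\}$ there is a linear specialization map
\begin{equation}
 \Sp_{y\to a}\colon\LL_n(F(y))\longrightarrow\LL_n(F),
\end{equation}
see \cite[section~2]{CMRR}.\footnote{The case $a=\infty$ follows from $a=0$ by the automorphism $y\mapsto1/y$.} To specialize a correlator whose entries are not all equal, one applies an affine transformation after which the entries are regular at $y=a$ and do not all take the same value there. Then one substitutes $y=a$.

This map is a left inverse of $\LL_n(F)\to\LL_n(F(y))$, so we regard $\LL_n(F)$ as a subspace of $\LL_n(F(y))$. Equal entries remain equal under specialization, hence $\Sp_{y\to a}$ preserves $\DD_d$.

\begin{definition}
Let $x_1,\ldots,x_L$ be independent variables and $K=F(x_1,\ldots,x_L)$. With $\ell=n+1-L$, put
\begin{equation}\label{eq:def-M}
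 M(\vect{x}\mid\vect{t})=\sum_{\substack{p_1,\ldots,p_L\geq0\\p_1+\cdots+p_L=\ell}}
 \Cor\big(\{x_1\}^{p_1+1},\ldots,\{x_L\}^{p_L+1}\big)\,t_1^{p_1}\cdots t_L^{p_L}.
\end{equation}
This is a homogeneous polynomial of degree $\ell$ in $\vect{t}$ with coefficients in $\LL_n(K)$, and it is zero if $\ell<0$. For a vertex $\vect{\tau}\in\{0,1\}^L$, let $e(\vect{\tau})$ be the number of $i\in\mathbb{Z}/L$ with $\tau_i=\tau_{i+1}$. The number of changes, $c(\vect{\tau})=L-e(\vect{\tau})$, is even.
\end{definition}

In this notation, the quadrangular polylogarithm of weight $n$ on $2s$ points \cite[section~3.2]{MR} reads
\begin{equation}\label{eq:QLi}
 \QLi_n(z_0,\ldots,z_{2s-1})=(-1)^s\sum_S(-1)^{\#\{i\in S\colon i\text{ even}\}}\,M(\vect{z}_S\mid\vect{\theta}_S).
\end{equation}
Here $\vect{\theta}=(0,1,\ldots,0,1)$, the subscript $S$ selects a subsequence, and $S\subseteq\{0,\ldots,2s-1\}$ runs over the subsets that meet each pair $\{2i,2i+1\}$. Indeed, the substitution $t_i=0$ keeps exactly one copy of $z_i$, and $t_i=1$ allows any positive number of copies.

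The only substantial fact about MPL that we need is the following consequence of the quadrangulation formula.
\begin{theorem}[Rudenko {\cite[Theorem~1.2]{Rud}}; for $\LL(F)$ see also {\cite{MR}} and {\cite[section~3.2]{Cha}}]\label{thm:QLi}
For independent variables $z_0,\ldots,z_{2s-1}$, the element \eqref{eq:QLi} has depth at most $s-1$, whatever the weight $n$.\footnote{For $s=1$ it vanishes by \eqref{eq:trivial}, and for $s>n$ the statement is empty.}
\end{theorem}

Up to a constant, the same bound holds for the individual terms of \eqref{eq:QLi}. We separate them by sending points to infinity, as Rudenko does when he expresses a general correlator through quadrangular polylogarithms \cite{Rud}.
\begin{lemma}\label{lem:vertex}
For $L\geq2$ and $\vect{\tau}\in\{0,1\}^L$, put $2s=L+e(\vect{\tau})$. Then
\begin{equation*}
 M(\vect{x}\mid\vect{\tau})\in\DD_{s-1}(K)+\LL_n(F).
\end{equation*}
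\end{lemma}
\begin{proof}
Whenever $\tau_i=\tau_{i+1}$, insert a new variable between $x_i$ and $x_{i+1}$ and give it the value $1-\tau_i$. After a rotation, we obtain variables $z_0,\ldots,z_{2s-1}$ carrying the values $\vect{\theta}$. Let $S_0$ be the set of positions of the old variables. It meets each pair $\{2i,2i+1\}$, because no two new variables are adjacent. By cyclic symmetry, the term $S=S_0$ of \eqref{eq:QLi} is $\pm M(\vect{x}\mid\vect{\tau})$.

Let $\sigma_i$ be the endomorphism of $\LL_n(F(\vect{z}))$ given by $\Sp_{z_i\to\infty}$ followed by inclusion. It preserves $\DD_{s-1}$ and fixes $\LL_n(F)$. For $i\notin S$ it also fixes $M(\vect{z}_S\mid\vect{\theta}_S)$. For $i\in S$ it sends this element into $\LL_n(F)$, since the entries $z_i$ become $1$ and all other entries become $0$. Therefore
\begin{equation*}
 \prod_{i\notin S_0}\sigma_i\prod_{i\in S_0}(1-\sigma_i)\,\QLi_n(\vect{z})\equiv\pm M(\vect{x}\mid\vect{\tau})\mod\LL_n(F).
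\end{equation*}
The left-hand side lies in $\DD_{s-1}(K)$ by theorem~\ref{thm:QLi}.
\end{proof}

Derivatives of $M$ are again values of such a polynomial, for a longer sequence of blocks. This turns lemma~\ref{lem:vertex} into a bound on orders of vanishing. For a polynomial $P$ with coefficients in a vector space, $\ord_{\vect{\tau}}P\geq\mu$ means that all Taylor coefficients of $P$ at $\vect{\tau}$ of total degree less than $\mu$ are zero.
\begin{proposition}\label{prop:order}
Let $L\geq2$ and $d\geq1$, and let $\overline{M}(\vect{t})$ be the reduction of $M(\vect{x}\mid\vect{t})$ modulo $\DD_d(K)+\LL_n(F)$. At every vertex $\vect{\tau}\in\{0,1\}^L$,
\begin{equation}\label{eq:order}
 \ord_{\vect{\tau}}\overline{M}\ \geq\ d+2-\frac{L+e(\vect{\tau})}{2}\ =\ d+2-L+\frac{c(\vect{\tau})}{2}.
\end{equation}
\end{proposition}
\begin{proof}
Treat the $x_i$ as non-commuting letters. Then \eqref{eq:def-M} is obtained by applying $\Cor$ to the words of length $n+1$ in the ordered product $\prod_i x_i/(1-t_ix_i)$. Since
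\begin{equation*}
 \frac{x}{1-(\tau+\eta)x}=\sum_{\nu\geq0}\eta^\nu\Big(\frac{x}{1-\tau x}\Big)^{\nu+1},
\end{equation*}
the coefficient of $\vect{\eta}^{\vect{\nu}}$ in $M(\vect{x}\mid\vect{\tau}+\vect{\eta})$ equals
\begin{equation}\label{eq:taylor}
 M\big(\{x_1\}^{\nu_1+1},\ldots,\{x_L\}^{\nu_L+1}\bigm|\{\tau_1\}^{\nu_1+1},\ldots,\{\tau_L\}^{\nu_L+1}\big).
\end{equation}
The vertex in \eqref{eq:taylor} has $L+\abs{\vect{\nu}}$ coordinates and $e(\vect{\tau})+\abs{\vect{\nu}}$ pairs of equal neighbours, where $\abs{\vect{\nu}}=\nu_1+\cdots+\nu_L$. Apply lemma~\ref{lem:vertex} to it with independent variables, and then specialize the additional variables to the appropriate $x_i$. As $L\geq2$, these specializations are plain substitutions. So up to $\LL_n(F)$, the element \eqref{eq:taylor} has depth at most $(L+e(\vect{\tau}))/2+\abs{\vect{\nu}}-1$. This is at most $d$ when $\abs{\vect{\nu}}$ is less than the right-hand side of \eqref{eq:order}.
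\end{proof}

One more limit removes the constants that we have discarded.
\begin{lemma}\label{lem:constant}
Let $C$ be a coefficient of \eqref{eq:def-M} in which some variable $x_i$ occurs exactly once. If $C\in\DD_d(K)+\LL_n(F)$, then $C\in\DD_d(K)$. Moreover, every correlator obtained from $C$ by substituting elements of $F$ for $x_1,\ldots,x_L$ lies in $\DD_d(F)$.
\end{lemma}
\begin{proof}
Write $C=D+\kappa$ with $D\in\DD_d(K)$ and $\kappa\in\LL_n(F)$. By \eqref{eq:trivial}, $\Sp_{x_i\to\infty}C=0$. Hence $\kappa=-\Sp_{x_i\to\infty}D$ has depth at most $d$, and so does $C$.

If the substituted values are all equal, the resulting correlator is zero. Otherwise it is obtained from $C$ by $L$ successive specializations.
\end{proof}

\begin{example}
Take $n=8$ and put $C_j=\Cor(\{x\}^{6-j},\{z\}^{j+1},u,v)$. Then $M(x,z,u,v\mid1,t,0,0)=\sum_{j=0}^5C_jt^j$. Three times its value at $t=1$ minus its derivative there is $\sum_j(3-j)C_j$, so by \eqref{eq:taylor},
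\begin{align*}
 C_2&=3M(x,z,u,v\mid1,1,0,0)-M(x,z,z,u,v\mid1,1,1,0,0)\\
 &\quad-3C_0-2C_1+C_4+2C_5.
\end{align*}
Up to constants, the first two terms have depth at most $2$ and $3$. Each of the other four has five equal entries. Thus $C_2$ has depth at most $3$, and by \eqref{eq:Li-Cor} so does $\Li_{4;1,1,1,1}(1,1,a,b)$.
\end{example}

\section{Two blocks}\label{sec:two}

The example uses a line through three vertices of the cube, and only vertices with two changes. The orders \eqref{eq:order} are much larger at vertices that nearly alternate. To reach those we restrict $\overline{M}$ to a projective plane, which contains seven vertices.

For a non-zero $\vect{\epsilon}\in\{0,1\}^3$, set $\omega(\vect{\epsilon})=2$ if exactly two coordinates equal $1$, and $\omega(\vect{\epsilon})=1$ otherwise. These seven weights add up to $10$.
\begin{lemma}\label{lem:plane}
Every non-zero homogeneous $P\in\Q[s,t,w]$ of degree $\ell$ satisfies
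\begin{equation}\label{eq:plane}
 \sum_{\vect{\epsilon}\neq0}\omega(\vect{\epsilon})\ord_{\vect{\epsilon}}P\leq4\ell.
\end{equation}
\end{lemma}
\begin{proof}
We use the standard quadratic transformation. In the coordinates
\begin{equation*}
 \alpha=t+w-s,\qquad\beta=s+w-t,\qquad\gamma=s+t-w,
\end{equation*}
the three points of weight two are the coordinate points of the projective plane. The other four are $(\pm1:\pm1:1)$. Let $\mu_1,\mu_2,\mu_3$ be the orders of $P$ at the coordinate points. Regarding $P$ as a polynomial in $\alpha,\beta,\gamma$, we have
\begin{equation*}
 P(\beta\gamma,\alpha\gamma,\alpha\beta)=\alpha^{\mu_1}\beta^{\mu_2}\gamma^{\mu_3}\,\widetilde{P}(\alpha,\beta,\gamma)
\end{equation*}
with a non-zero polynomial $\widetilde{P}$ of degree $2\ell-\mu_1-\mu_2-\mu_3$.

On the open set $\alpha\beta\gamma\neq0$, the substitution inverts the coordinates. It is an automorphism there and fixes the four points $(\pm1:\pm1:1)$, so $P$ and $\widetilde{P}$ have the same orders at them. These points lie on the infinitely many irreducible conics
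\begin{equation*}
 A\alpha^2+B\beta^2+C\gamma^2=0\quad\text{with}\quad A+B+C=0,\ ABC\neq0.
\end{equation*}
Choose one of them that is not a component of $\widetilde{P}=0$. By B\'ezout's theorem, the four orders add up to at most $2(2\ell-\mu_1-\mu_2-\mu_3)$, which is \eqref{eq:plane}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:two}]
Consider $\overline{M}$ for the $L=r+2$ independent variables
\begin{equation*}
 \vect{x}=(x,u_1,\ldots,u_i,z,u_{i+1},\ldots,u_r).
\end{equation*}
Give the parameters of $x$ and $z$ the labels $s$ and $t$. Along each of the two strings of $u$'s, give the parameters the alternating labels $w,0,w,0,\ldots$ Substituting these labels, we obtain a homogeneous polynomial $P(s,t,w)$ of degree $\ell=n-r-1$. Its coefficient of $s^{p-1}t^{q-1}$ is the class of \eqref{eq:two-block}.

By lemma~\ref{lem:constant}, it suffices to show that $P(s,t,0)=0$ when $d$ is either of the numbers in \eqref{eq:two-bounds}. After applying an arbitrary linear form to the coefficients, we may assume that they are rational.

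The points $(1,0,0)$, $(0,1,0)$ and $(1,1,0)$ correspond to vertices with at least two changes, because $r\geq1$. By \eqref{eq:order}, the binary form $P(s,t,0)$ has three distinct zeros of order at least $d+1-r$. It therefore vanishes if $3(d+1-r)>n-r-1$. This holds for $d=\floor{(n+2r-1)/3}$.

For the second bound, note that cyclically adjacent parameters always carry different labels. Any two of the labels $0,s,t,w$ take different values at four of the seven points $\vect{\epsilon}$, and the weights of these four points are $1,1,2,2$. Hence the numbers of changes at the corresponding vertices satisfy $\sum_{\vect{\epsilon}}\omega(\vect{\epsilon})c(\vect{\epsilon})=6L$. Now \eqref{eq:order} gives
\begin{equation*}
 \sum_{\vect{\epsilon}\neq0}\omega(\vect{\epsilon})\ord_{\vect{\epsilon}}P\geq10(d+2-L)+3L=10d+6-7r.
\end{equation*}
The right-hand side exceeds $4\ell=4n-4r-4$ exactly when $10d>4n+3r-10$. This holds for $d=\floor{(4n+3r)/10}$, and then $P=0$ by lemma~\ref{lem:plane}.
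\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(a)]
The second correlator in \eqref{eq:Li-Cor} has lower depth, so
\begin{equation}\label{eq:Li-top}
 (-1)^k\Li_{k;1,\ldots,1}(a_1,\ldots,a_k)\equiv\Cor\big(\{0\}^k,y_0,\ldots,y_k\big)\mod\DD_{k-1}(F).
\end{equation}
A string of $j$ ones among the $a_i$ produces a block of length $j+1$ among the $y_i$. If $j=k$, the correlator has $k+1$ equal entries and we are done. Otherwise theorem~\ref{thm:two} applies with $n=2k$ and $r=k-j$. For $j>k/3$ we get $4n+3r<10k$, so the depth is at most $k-1$.
\end{proof}

\begin{example}\label{ex:weight10}
For $\Li_{5;1,1,1,1,1}(1,1,a,b,c)$ we have $n=10$, $d=4$ and $L=5$. The polynomial $P=\overline{M}(s,t,w,0,w)$ is a sextic. It has order at least $3$ at $(0,0,1)$, $(1,0,1)$ and $(0,1,1)$, and order at least $2$ at the other four points. The conditions on the line $w=0$ alone are met by $s^2t^2(s-t)^2$. In the plane, however, the left-hand side of \eqref{eq:plane} is at least $25$, whereas $4\ell=24$.
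\end{example}

\section{Several blocks}\label{sec:several}

With more blocks we use the nearly alternating vertices differently. They force our polynomial to be a combination of boundedly many monomials, with coefficients that are even in every variable. A Wronskian isolates one such coefficient, and evenness spreads its zeros from $\{0,1\}^m$ to $\{0,\pm1\}^m$.

We will twice apply the following form of the combinatorial Nullstellensatz with multiplicities (compare \cite{BS}).
\begin{lemma}\label{lem:grid}
Let $A\subset\Q$ be a set of $q$ elements and $\pi(t)=\prod_{a\in A}(t-a)$. Every $G\in\Q[t_1,\ldots,t_m]$ has a unique expansion
\begin{equation*}
 G=\sum_{\vect{\rho}\in\{0,\ldots,q-1\}^m}\vect{t}^{\vect{\rho}}\,G_{\vect{\rho}}\big(\pi(t_1),\ldots,\pi(t_m)\big)
\end{equation*}
with polynomials $G_{\vect{\rho}}$. If $G$ has order at least $\mu$ at all points of $A^m$, then every monomial of every $G_{\vect{\rho}}$ has degree at least $\mu$. In particular, $G=0$ or $\deg G\geq q\mu$.
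\end{lemma}
\begin{proof}
The product $\vect{t}^{\vect{\rho}}\prod_i\pi(t_i)^{\nu_i}$ equals $\vect{t}^{\vect{\rho}+q\vect{\nu}}$ plus terms of lower degree. So these products form a basis, and $\deg G$ is the largest degree of a basis element that occurs in $G$.

For $G\neq0$, let $\mu_0$ be the least degree of a monomial in any $G_{\vect{\rho}}$, and let $H_{\vect{\rho}}$ be the part of $G_{\vect{\rho}}$ of degree $\mu_0$. The $\pi(t_i)$ are local coordinates at each $\vect{a}\in A^m$. In these coordinates, the part of $G$ of degree $\mu_0$ is $\sum_{\vect{\rho}}\vect{a}^{\vect{\rho}}H_{\vect{\rho}}$. The matrix $(\vect{a}^{\vect{\rho}})$ is a tensor power of an invertible Vandermonde matrix, so this sum is non-zero for some $\vect{a}$. Hence $\mu_0\geq\mu$.
\end{proof}

\begin{proposition}\label{prop:wronskian}
Let $P\in\Q[t_1,\ldots,t_m,w]$ be non-zero and homogeneous of degree $\ell$. Suppose that
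\begin{enumerate}
\item[(i)] $P$ has order at least $\ell/2-m$ at the points $(\pm1,\ldots,\pm1,1)$, and
\item[(ii)] $P$ has order at least $b$ at the points $(\vect{\epsilon},0)$ with $0\neq\vect{\epsilon}\in\{0,1\}^m$.
\end{enumerate}
Then $3b\leq\ell+27m^34^m$.
\end{proposition}
\begin{proof}
Put $\lambda_i=t_i^2-w^2$ and write
\begin{equation}\label{eq:sheets}
 P=\sum_{j=1}^N\varphi_j\,g_j(\lambda_1,\ldots,\lambda_m).
\end{equation}
Here the $\varphi_j$ are distinct monomials $\vect{t}^{\vect{\rho}}w^h$ with $\vect{\rho}\in\{0,1\}^m$, and the $g_j$ are non-zero homogeneous polynomials with $\deg\varphi_j+2\deg g_j=\ell$.

Set $w=1$. The $g_j$ belonging to the same $\vect{\rho}$ have different degrees, so they cannot cancel. By (i) and lemma~\ref{lem:grid} with $A=\{\pm1\}$, we get $\deg g_j\geq\ell/2-m$. Therefore
\begin{equation}\label{eq:few}
 \deg\varphi_j\leq2m\qquad\text{and}\qquad N\leq(2m+1)2^m\leq N_0:=3m2^m.
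\end{equation}

Next consider the derivation
\begin{equation*}
 \delta=t_1\cdots t_m\Big(\frac{\partial}{\partial w}+\sum_{i=1}^m\frac{w}{t_i}\frac{\partial}{\partial t_i}\Big).
\end{equation*}
It has polynomial coefficients, is homogeneous of degree $m-1$ and annihilates each $\lambda_i$. Let $W$ be the determinant of the matrix $(\delta^\nu\varphi_j)$, where $0\leq\nu<N$ and $1\leq j\leq N$.

We claim that $W\neq0$. On the real curve $t_i=\sqrt{i+w^2}$, $1\leq i\leq m$, the derivation $\delta$ acts as $t_1\cdots t_m\,\mathrm{d}/\mathrm{d}w$. So $W$ restricts to a power of $t_1\cdots t_m$ times the usual Wronskian of $N$ distinct analytic functions of the form $w^h\prod_i(i+w^2)^{\rho_i/2}$. These functions are linearly independent, because analytic continuation around a zero of $i+w^2$ changes the sign of the $i$-th square root only. Their Wronskian is therefore not identically zero.

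Applying $\delta^\nu$ to \eqref{eq:sheets} gives $\delta^\nu P=\sum_j(\delta^\nu\varphi_j)\,g_j(\vect{\lambda})$. By Cramer's rule, $W\,g_1(\vect{\lambda})$ lies in the ideal generated by $P,\delta P,\ldots,\delta^{N-1}P$. It thus has order at least $b-N+1$ at the points in (ii). The order of $W$ at any point is at most its degree, and by \eqref{eq:few},
\begin{equation*}
 N-1+\deg W\leq(2m+1)N+(m-1)\binom{N}{2}\leq3mN_0+\frac{mN_0^2}{2}\leq mN_0^2=9m^34^m.
\end{equation*}
The last inequality uses $N_0\geq6$. So $g_1(\vect{\lambda})$, as a polynomial in $\vect{t}$ and $w$, has order at least $b'=b-9m^34^m$ at the points in (ii).

Its restriction to $w=0$ is $G=g_1(t_1^2,\ldots,t_m^2)$, which is non-zero and homogeneous of degree at most $\ell$. Being even in each variable, $G$ has order at least $b'$ at every non-zero point of $\{0,\pm1\}^m$. This forces $\deg G\geq b'$, so the same bound holds at the origin. Lemma~\ref{lem:grid} with $A=\{0,\pm1\}$ now gives $\ell\geq3b'$.
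\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:several}]
Put $k=\floor{n/2}$ and $d=k-1$. Consider $\overline{M}$ for $L=m+r$ independent variables, one for each block and one for each single entry. Its degree is $\ell=n+1-L\leq2k+2-L$.

Substitute $s_1,\ldots,s_m$ for the parameters of the blocks. Along each cyclic string of single entries between blocks, substitute $w,0,w,0,\ldots$ The class of our correlator, taken with independent entries, is a coefficient of the resulting polynomial $P(\vect{s},w)$. By lemma~\ref{lem:constant} it suffices to prove $P=0$. As before, we may assume that the coefficients of $P$ are rational.

Let $\vect{\epsilon}\in\{0,1\}^m$. At the vertex corresponding to $(\vect{\epsilon},1)$, two neighbouring coordinates can only agree if one of them belongs to a block. So $e\leq2m$, and \eqref{eq:order} gives
\begin{equation*}
 \ord_{(\vect{\epsilon},1)}P\geq k+1-\frac{L}{2}-m\geq\frac{\ell}{2}-m.
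\end{equation*}
For $\vect{\epsilon}\neq0$, the vertex corresponding to $(\vect{\epsilon},0)$ has at least two changes, because $r\geq1$. Thus
\begin{equation*}
 \ord_{(\vect{\epsilon},0)}P\geq k+2-L.
\end{equation*}
In the coordinates $t_i=2s_i-w$, these points become $(\pm1,\ldots,\pm1,1)$ and $(2\vect{\epsilon},0)$. Since $P$ is homogeneous, it satisfies (i) and (ii) of proposition~\ref{prop:wronskian} with $b=k+2-L$. If $P$ were non-zero, we would get $3(k+2-L)\leq2k+2-L+27m^34^m$, that is,
\begin{equation*}
 k\leq2r+2m-4+27m^34^m<2r+28m^34^m.
\end{equation*}
This contradicts \eqref{eq:several}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(b)]
Let $j$ be the total length of the $m-1$ strings. By (a) we may assume $j<k$. The strings are maximal, so they give disjoint blocks among $y_0,\ldots,y_k$. Together with $\{0\}^k$, we obtain $m$ blocks in \eqref{eq:Li-top}, and $k+2-j-m$ entries remain. If none remain, we count one of the zeros as a single entry.

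In either case $1\leq r\leq k-j$. The assumption on $j$ then gives $2r+28m^34^m\leq k$, and theorem~\ref{thm:several} applies.
\end{proof}

\begin{remark}\label{rem:limits}
Proposition~\ref{prop:order} alone does not imply conjecture~\ref{conj:nielsen}. For $\Li_{3;1,1,1}(1,a,b)$ we have $n=6$, $d=2$ and $L=4$, and the function is represented by the coefficient of $t_1^2t_2$. The cubic
\begin{equation*}
 (t_1-t_3)(t_2-t_4)(t_1-t_2+t_3-t_4)
\end{equation*}
satisfies \eqref{eq:order} at all sixteen vertices, and yet contains this monomial. In this example exactly a third of the arguments equal $1$, so it lies on the boundary of theorem~\ref{thm:main}(a). Charlton's proof of this case \cite{Cha} also uses the inversion $a_i\mapsto1/a_i$, which exchanges $0$ with the base point $\infty$ and plays no part in our estimates. We do not know how to combine the two arguments in general weight.
\end{remark}

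\end{document}
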